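\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\wC}{\widetilde C}
\newcommand{\wH}{\widetilde H}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Leibniz pairs and Poisson algebras]
{Cohomology of Leibniz pairs and Poisson algebras in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology of a finite-dimensional Leibniz pair or Poisson algebra
is, in all degrees, the tensor product of the cohomology of a Levi
subalgebra with that of a complex of invariant cochains. This extends
and corrects a theorem of Flato, Gerstenhaber and Voronov. We also
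answer their questions on Gerstenhaber structures and on the relation
with operad cohomology, and replace their obstruction space for Poisson
algebras by a smaller one.
\end{abstract}

\maketitle

To deform a Poisson algebra one has to vary a product and a bracket
together. Flato, Gerstenhaber and Voronov \cite{FGV} found a cohomology
for this problem by first separating the two. A {\bf Leibniz pair}
$(A,L)$ is an associative algebra $A$ on which a Lie algebra $L$ acts by
derivations. A {\bf Poisson algebra} is an associative algebra,
commutative or not, with a Lie bracket whose adjoint action makes
$(A,A)$ such a pair. To these objects they attached double complexes,
with cohomologies $H^\bullet(A,L;M,P)$ and $\wH^\bullet(A;M)$, in which
infinitesimal deformations have degree 2 and obstructions degree 3.
Their theorem on the computation of the groups, \cite[Theorem 2]{FGV},
concerns a pair with $L$ semisimple and all spaces finite-dimensional.
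It asserts that in degrees 1, 2 and 3 the cohomology is that of a single
column of $L$-invariant cochains.

Much of the formal theory has been supplied since. The cochains of a
Leibniz pair are coderivations, by the work of Kajiura and Stasheff
\cite{KS}, and so form a graded Lie algebra. Hoefel and Livernet
\cite{HL} proved that the colored operad of Leibniz pairs is Koszul and
recovered the cohomology of \cite{FGV} from it. Bao and Ye
\cite{BY1,BY2} expressed both cohomologies by derived functors on
modules over enveloping algebras and obtained long exact sequences for
them. They treated the pair $(M_2(k),\mathfrak{sl}_2)$ and, in low
degrees, the Poisson algebra $M_2(k)$.

Here we remove from the theorem of \cite{FGV} the restriction on the
degree and the semisimplicity of $L$, weaken finite dimension to local
finiteness, and extend the result to Poisson algebras. If $\s$ is a Levi
subalgebra, then
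\begin{align*}
H^\bullet(A,L;M,P)&\cong H^\bullet(\s,k)\otimes H^\bullet(C_\s),\\
\wH^\bullet(A;M)&\cong H^\bullet(\s,k)\otimes H^\bullet(\wC_\s),
\end{align*}
where $C_\s$ and $\wC_\s$ consist of the cochains relative to $\s$
(Theorems \ref{pair} and \ref{poisson}). The first formula comes from
the argument of Hochschild and Serre \cite{HS} for Lie algebras. It shows
that the assertion of \cite{FGV} needs an additional term in degree 3,
although not when the coefficients are the pair itself. The second
formula requires more, since the Poisson coboundary does not commute
with multiplication by cocycles of $\s$. It gives, for example, the whole
Poisson cohomology of every full matrix algebra.

We then take up two questions of \cite{FGV}. The first is whether the
cohomology is a Gerstenhaber algebra, at least when the pair comes from
the action of a Lie group. It is so for semisimple $L$ and arbitrary $A$.
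But for translations acting on polynomials the only product compatible
with the bracket is zero, and for the Poisson algebra of a compact
symplectic manifold there is no Gerstenhaber structure with a unit
(Theorems \ref{yes}--\ref{nounit}).

The second question is how $\wH^\bullet$ is related to the operad
cohomology of Ginzburg and Kapranov \cite{GK}. In positive degrees the
complex of \cite{FGV} turns out to be a quotient of the operad complex,
and we determine the kernel. It follows that all obstructions lie in an
explicit subspace of $\wH^3$, which is proper for every
finite-dimensional unital Poisson algebra (Theorem \ref{obstr}). The same
calculation shows that the operad of non-commutative Poisson algebras,
unlike that of Leibniz pairs, is not Koszul.

\section{Note on signs and brackets}

The ground field $k$ has characteristic zero. Associative algebras need
not have a unit; when they do, $1\ne0$. We write $A^p$ for
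$A^{\otimes p}$, and $[\ ,\ ]$ for Lie products and Lie actions. A
{\bf module} $(M,P)$ over $(A,L)$ is the kernel of a split square-zero
extension of Leibniz pairs $(A\oplus M,L\oplus P)\to(A,L)$. Modules over
a Poisson algebra are defined in the same way.

A module $(M,P)$ gives a complex of $L$-modules
\[
K:\quad P\xrightarrow{\delta_v}\Hom(A,M)\xrightarrow{\delta_H}
\Hom(A^2,M)\xrightarrow{\delta_H}\cdots,
\]
with $P$ in degree 0. Here $(\delta_v\pi)(a)=-[\pi,a]$, and $\delta_H$ is
the Hochschild coboundary. Put $C^{p,q}=\Hom(\wedge^qL,K^p)$, and denote
the values of a cochain by $F(x_1,\dots,x_q|a_1,\dots,a_p)$. The complex
of the pair is $C=\bigoplus C^{p,q}$ with the coboundary
\[
d=\delta_{CE}+(-1)^q\delta_K,
\]
where $\delta_{CE}$ is that of Chevalley and Eilenberg and $\delta_K$
that of $K$. It differs from the total complex of \cite{FGV} only by
changes of sign on the $C^{p,q}$. The {\bf augmenting column} is the
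complex of invariants $K^L$.

When $(M,P)=(A,L)$ we omit the coefficients. Give $F\in C^{p,q}(A,L)$ the
reduced degree $|F|=p+q-1$. For $f\in C^{0,\bullet}$, and for
$g\in C^{r,\bullet}$ with $r\ge1$, set
\begin{align*}
(F\circ f)(x|a)&=\sum\sgn(I,J)\,F(f(x_I),x_J|a),\\
(F\circ g)(x|a)&=\sum\sgn(J,I)\sum_{i=0}^{p-1}(-1)^{q|g|+i(r-1)}\\
&\qquad\cdot F(x_J|a_1,\dots,a_i,g(x_I|a_{i+1},\dots,a_{i+r}),\dots).
\end{align*}
The outer sums run over the divisions of the Lie arguments into
complementary subsequences $x_I,x_J$ of the required lengths. Then
\[
\br{F,G}=F\circ G-(-1)^{|F||G|}G\circ F
\]
is a graded Lie bracket, the commutator of coderivations of
$\wedge L\otimes TA$; cf.\ \cite{KS,HL}. Let $\sigma=\lambda+\mu+\alpha$
be the sum of the Lie product, the action and the associative product.
The axioms of a Leibniz pair say that $\sigma\circ\sigma=0$, and
substitution in the formulas gives $dF=-\br{F,\sigma}$. Thus $d$ agrees
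with $\br{\sigma,\ }$ up to a sign in each degree, and $H^\bullet(A,L)$
is a graded Lie algebra. The bracket with a 1-cocycle is just the natural
action of an infinitesimal automorphism.

\section{The Poisson complex as a subalgebra}

Let $M$ be a module over a Poisson algebra $A$, and form $C$ with $L=A$
and $P=M$, so that $(\delta_vm)(a)=[a,m]$. For $f\in C^{0,q}$ define
$\epsilon^*f$ and $Df$ in $C^{1,q-1}$ by
\[
(\epsilon^*f)(x|a)=f(a,x),\qquad (Df)(x|a)=f(x,a),
\]
both being zero if $q=0$. Then $Df=(-1)^{q-1}\epsilon^*f$. If $\iota_a$
denotes contraction with $a$, we have
\[
(\delta_{CE}\epsilon^*f)(x|a)=(\delta_{CE}\iota_af)(x)
+\sum_if(x_1,\dots,[a,x_i],\dots,x_q).
\]
Cartan's formula for $\delta_{CE}\iota_a+\iota_a\delta_{CE}$ therefore
becomes
\begin{equation}\label{cartan}
\delta_{CE}\epsilon^*+\epsilon^*\delta_{CE}=\delta_v,
\end{equation}
cf.\ \cite[Proposition 3]{FGV}. This identity uses only the Lie
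structures.

Write $R=C^{0,\bullet}$ and $Q=\bigoplus_{p\ge2}C^{p,\bullet}$. The
Poisson complex of \cite{FGV} is $\wC=R\oplus Q$, with
\[
\tilde d(f+g)=\delta_{CE}f+\delta_H\epsilon^*f+dg
\qquad(f\in R,\ g\in Q).
\]
Although obtained by deleting a row of $C$, it can be put back inside
$C$.

\begin{prop}\label{embed}
The map $j(f+g)=f+Df+g$ is an injective morphism of complexes
$\wC\to C$. When $M=A$ its image is closed under $\circ$. Hence
$\wH^\bullet(A)$ is a graded Lie algebra.
\end{prop}

\begin{proof}
For $f\in C^{0,q}$, formula \eqref{cartan} gives
\begin{align*}
d(f+Df)&=\delta_{CE}f+(-1)^q(\delta_v-\delta_{CE}\epsilon^*)f
+\delta_H\epsilon^*f\\
&=\delta_{CE}f+D\delta_{CE}f+\delta_H\epsilon^*f=j(\tilde df).
\end{align*}
Since $Q$ is a two-sided ideal for $\circ$, the second assertion follows
from the chain rule
\[
D(f\circ f')=Df\circ f'+Df\circ Df'.
\]
In $D(f\circ f')(x|a)$ the terms in which $a$ is an argument of $f$ add
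up to $Df\circ f'$. The other terms are
\[
\sgn(I,a,J)\,f(f'(x_I,a),x_J)
=(-1)^{|f'|\,\#J}\sgn(J,I)\,f(x_J,f'(x_I,a)),
\]
and these add up to $Df\circ Df'$.
\end{proof}

We use $j$ to transfer $\circ$ to $\wC(A)$. This operation depends only
on the vector space $A$. As $\mu=D\lambda$, the element $\sigma$ now reads
$\lambda+\alpha$, and the Poisson structures on $A$ are exactly the
solutions in $\wC^2$ of $\sigma\circ\sigma=0$.

\section{The semisimple factor for a Leibniz pair}

Let $\s$ be a finite-dimensional semisimple Lie algebra and
$\Omega=(\wedge\s^*)^\s$ its algebra of invariant forms. We need the
following classical facts \cite{CE}. For a finite-dimensional $\s$-module
$N$, the inclusion
\begin{equation}\label{classical}
\Omega\otimes N^\s\longrightarrow C^\bullet(\s,N)
\end{equation}
is a quasi-isomorphism, the left side having zero coboundary. In
particular $\Omega=H^\bullet(\s,k)$. Moreover $\Omega^1=\Omega^2=0$, and
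$\Omega^3\ne0$ if $\s\neq0$.

A module is {\bf locally finite} if it is a sum, hence a direct sum, of
finite-dimensional modules. If $X=\bigoplus X_i$ and $Y=\bigoplus Y_j$
are two such, then
\[
\Hom(X,Y)=\prod_i\bigoplus_j\Hom(X_i,Y_j).
\]
Both sides of \eqref{classical} commute with direct sums and products,
and so does cohomology. Thus \eqref{classical} is still a
quasi-isomorphism for $N=\Hom(X,Y)$, though this module need not be
locally finite.

Suppose that $L=\s\oplus\rad$, with $\s$ a subalgebra as above and $\rad$
an ideal. A cochain is {\bf relative} if it is $\s$-invariant and
vanishes whenever one of its Lie arguments lies in $\s$. The relative
cochains form a subcomplex $C_\s$, with
\[
C_\s^{p,q}=\Hom_\s(\wedge^q\rad,K^p).
\]
If $L=\s$, this is the augmenting column. We regard the elements of
$\Omega$ as cocycles of $L$ by means of the projection $L\to\s$.

\begin{thm}\label{pair}
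If $L,A,M,P$ are locally finite over $\s$, then exterior multiplication
induces, for every $n$, a natural isomorphism
\[
\bigoplus_{r}H^r(\s,k)\otimes H^{n-r}(C_\s)\cong H^n(A,L;M,P).
\]
In particular this holds for every finite-dimensional pair and module,
with $\s$ a Levi subalgebra of $L$.
\end{thm}

\begin{proof}
For $\omega\in\Omega^r$ we have $d(\omega\wedge F)=(-1)^r\omega\wedge dF$,
so multiplication is a morphism $\Omega\otimes C_\s\to C$ of first
quadrant double complexes. It suffices to show that it is a
quasi-isomorphism on each row. Because $\s$ is a subalgebra and $\rad$ an
ideal, the row $C^\bullet(L,K^p)$ is itself the total complex of the first
quadrant double complex $C^i(\s,C^l(\rad,K^p))$. For fixed $l$ our map is
\eqref{classical} with $N=C^l(\rad,K^p)$. This module is
$\Hom(\wedge^l\rad\otimes A^p,M)$ or $\Hom(\wedge^l\rad,P)$, so the
preceding remarks apply.
\end{proof}

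For semisimple $L$ the theorem gives $H^i(A,L;M,P)\cong H^i(K^L)$ when
$i\le2$, and then
\[
H^3(A,L;M,P)\cong H^3(K^L)\oplus\bigl(H^3(L,k)\otimes H^0(K^L)\bigr).
\]
The last summand is missing from \cite[Theorem 2]{FGV}. It vanishes for
$P=L$, but not in general: if $A=k$, $L=\mathfrak{sl}_2$, $M=0$ and $P=k$,
the left side is $k$ while $H^3(K^L)=0$. We can now say exactly when the
augmenting column suffices for all coefficients.

\begin{prop}
Let $L\ne0$ be finite-dimensional and $i\ge1$. One has
$H^i(A,L;M,P)\cong H^i(K^L)$ for all finite-dimensional $A,M,P$ if and
only if $L$ is semisimple and $i\le2$.
\end{prop}

\begin{proof}
Only necessity remains. Let $A$ be one-dimensional, let $M=P$ be any
finite-dimensional $L$-module, and let every operation involving $A$ be
zero. The two groups are $\bigoplus_{q=0}^iH^q(L,M)$ and $H^0(L,M)$, so
$H^q(L,M)=0$ for $1\le q\le i$ and all $M$. The case $q=1$ says that all
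finite-dimensional modules are completely reducible, whence $L$ is
semisimple. Since $H^3(L,k)\ne0$, we have $i\le2$.
\end{proof}

Local finiteness cannot be omitted from Theorem \ref{pair}. Take $A=k$,
$L=\mathfrak{sl}_2$, $M=0$, and for $P$ the enveloping algebra of $L$ under
left multiplication. Then $K^L=0$, whereas $H^3(L,P)\cong H_0(L,P)=k$ by
Poincar\'e duality.

\section{The semisimple factor for a Poisson algebra}\label{sspoisson}

Now let $A$ be a Poisson algebra whose Lie algebra is $\s\oplus\rad$ as
above. No compatibility of this decomposition with the associative
product is assumed. Both $\epsilon^*$ and $\delta_H$ carry relative
cochains to relative cochains, so $\wC_\s=R_\s\oplus Q_\s$ is a subcomplex
of $\wC$. However, for $\omega\in\Omega^r$ and $f\in R$ one has
\begin{equation}\label{defect}
\epsilon^*(\omega\wedge f)
=\epsilon^*\omega\wedge f+(-1)^r\omega\wedge\epsilon^*f.
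\end{equation}
The first product on the right is formed with the Lie module morphism
$A^*\otimes M\to\Hom(A,M)$. Because of this term, multiplication by
$\omega$ has to be corrected before it becomes a morphism of complexes.

\begin{thm}\label{poisson}
If $A$ and the Poisson module $M$ are locally finite over $\s$, then for
every $n$ there is an isomorphism, natural in $M$,
\[
\bigoplus_rH^r(\s,k)\otimes H^{n-r}(\wC_\s)\cong\wH^n(A;M).
\]
In particular this holds for every finite-dimensional Poisson algebra and
module, with $\s$ a Levi subalgebra.
\end{thm}

\begin{proof}
Apply \eqref{cartan} to $\s$ with trivial coefficients. It shows that
$\epsilon^*\omega\in C^{r-1}(\s,\s^*)$ is a cocycle. By \eqref{classical},
$H^\bullet(\s,\s^*)=0$. We may therefore choose
$\eta_\omega\in C^{r-2}(\s,\s^*)$, linearly in $\omega$, with
$\delta_{CE}\eta_\omega=\epsilon^*\omega$; for $r=0$ it is zero. Pull it
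back to $C^{r-2}(A,A^*)$ and define $\Phi:\Omega\otimes\wC_\s\to\wC$ by
\[
\Phi(\omega\otimes(f+g))
=\omega\wedge f+\omega\wedge g-\delta_H(\eta_\omega\wedge f).
\]
On $\Omega\otimes Q_\s$ this commutes with the coboundaries, as before.
For $f\in R_\s$, we use \eqref{defect}, $\delta_H^2=0$ and
$\delta_H\delta_{CE}=\delta_{CE}\delta_H$ to obtain
\begin{align*}
\tilde d\,\Phi(\omega\otimes f)
={}&(-1)^r\omega\wedge\delta_{CE}f+\delta_H(\epsilon^*\omega\wedge f)
+(-1)^r\omega\wedge\delta_H\epsilon^*f\\
&-\delta_H(\delta_{CE}\eta_\omega\wedge f)
-(-1)^r\delta_H(\eta_\omega\wedge\delta_{CE}f).
\end{align*}
The second and fourth terms cancel, and the rest is
$(-1)^r\Phi(\omega\otimes\tilde df)$. So $\Phi$ is a morphism of complexes.

Its restriction $\Omega\otimes Q_\s\to Q$ and the induced map of quotients
$\Omega\otimes R_\s\to R$ are both exterior multiplication. They are
quasi-isomorphisms, since the proof of Theorem \ref{pair} went row by row.
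The five lemma completes the proof.
\end{proof}

As an example let $A=M_n(k)$, $n\ge2$, with the commutator bracket. Then
$\s=\mathfrak{sl}_n$ and $\rad=k1$. Let $\tau$ be the trace divided by
$n$, regarded also as a map $A\to k1\subset A$. The complex $R_\s$ has the
basis $1,\tau$, we have $Q_\s=(k\oplus k\tau)\otimes(K^{\ge2})^\s$, and
$\delta_{CE}$ vanishes on both. The Hochschild cohomology of $A$ is zero in
positive degrees, and $(\Der A)^\s=0$. So the cohomology of
$(K^{\ge2})^\s$ lies in degree 2, where $\delta_H$ identifies it with
$\Hom_\s(A,A)$. A basis is given by $\alpha=\delta_H\id$ and
$\beta=\delta_H\tau$. Since $\tilde d\tau=\beta$, the classes of
\begin{equation}\label{basis}
1,\quad\alpha,\quad\tau\wedge\alpha,\quad\tau\wedge\beta
\end{equation}
form a basis of $H^\bullet(\wC_\s)$. Hence
\[
\sum_i\dim\wH^i(M_n(k))\,t^i=(1+t^2+2t^3)\prod_{m=2}^n(1+t^{2m-1}).
\]

\section{Products in cohomology}

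By a {\bf Gerstenhaber structure} on $H^\bullet(A,L)$ or $\wH^\bullet(A)$
we mean an associative, graded commutative product of degree zero, of
which every operator $\br{z,\ }$ is a graded derivation. No unit is
required. For a pair, put $I=\bigoplus_{p\ge1}C^{p,\bullet}$. This is a
subcomplex and a Lie ideal, and we have an exact sequence
\begin{equation}\label{ideal}
0\to I\to C(A,L)\to C^\bullet(L,L)\to0,
\end{equation}
which was also used in \cite{BY1}.

\begin{thm}\label{yes}
If $H^\bullet(L,L)=0$, then the cup product gives $H^\bullet(A,L)$ a
Gerstenhaber structure, whatever $A$ may be. If $L$ is finite-dimensional
semisimple and $A$ is locally finite, then
$H^\bullet(A,L)\cong H^\bullet(L,k)\otimes H^\bullet(K^L)$ as Gerstenhaber
algebras, the operations on the right being extended
$H^\bullet(L,k)$-bilinearly from $H^\bullet(K^L)$.
\end{thm}

\begin{proof}
Substitution of one Hochschild cochain in another is $L$-equivariant.
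Together with exterior multiplication it makes the complexes
$\mathcal O(p)=C^\bullet(L,\Hom(A^p,A))$, $p\ge1$, a differential graded
operad, in which $\alpha$ is an associative multiplication. Its total
complex is $I$. For an operad with multiplication, Gerstenhaber and
Voronov \cite{GV} show that the cup product and bracket satisfy the axioms
up to homotopies given by substitutions. The homotopies remain valid after
adding the internal coboundary $\delta_{CE}$, since this is a derivation
of all substitutions and annihilates $\alpha$. Thus $H^\bullet(I)$ is a
Gerstenhaber algebra, and it equals $H^\bullet(A,L)$ by \eqref{ideal}.

For the second statement, note that $L^L=0$. The isomorphism of Theorem
\ref{pair} is then induced by the inclusions
$\Omega\otimes\Hom_L(A^p,A)\to\mathcal O(p)$, which form a morphism of
operads with multiplication.
\end{proof}

Some hypothesis is needed, even for pairs which come from a Lie group.
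The group of translations gives a counterexample.

\begin{thm}\label{no}
Let $A=k[u_1,\dots,u_n]$, and let $L$ be spanned by the
$\partial/\partial u_i$. Then $H^0(A,L)=0$, $H^1(A,L)=\mathfrak{gl}(L)$,
and
\[
H^m(A,L)\cong\wedge^mL\oplus(\wedge^mL^*\otimes L)\qquad(m\ge2).
\]
The only product of degree zero on $H^\bullet(A,L)$ of which all the
operators $\br{z,\ }$ are graded derivations is the zero product.
\end{thm}

\begin{proof}
The theorem of Hochschild, Kostant and Rosenberg \cite{HKR} gives
$H^p(K^{\ge1})=A\otimes\wedge^pL$ for $p\ge1$. The complex
$C^\bullet(L,A)$ is the polynomial de Rham complex, with cohomology $k$ in
degree 0. The spectral sequence of $I$ therefore collapses, and
$H^p(I)=\wedge^pL$ for $p\ge1$. Also $H^q(L,L)=\wedge^qL^*\otimes L$, since
$L$ is abelian.

Let $E$ be the 1-cocycle with components $\id_L$ and
$-\sum u_i\,\partial/\partial u_i$. We call the eigenvalues of $\br{E,\ }$
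weights. Then $H^p(I)$ has weight $p$, and $H^q(L,L)$ has weight $1-q$. The
connecting map $H^q(L,L)\to H^{q+1}(I)$ of \eqref{ideal} preserves weights,
so it is zero for $q>0$. For $q=0$ it is $-\id_L$. This proves the
formulas, and shows that $H^m$ is a sum of eigenspaces with weights among
$m$ and $1-m$.

Consider a product as in the statement; it adds weights. Let $y\in H^m$,
$m\ge1$, be an eigenvector. Since $E$ has weight 0, the products $Ey$ and
$yE$ have weight $m$ or $1-m$. They lie in $H^{m+1}$, where the only
weights are $m+1$ and $-m$. Hence multiplication by $E$ is zero on both
sides. Applying $\br{z,\ }$ to $Ey=yE=0$, we get
$\br{z,E}\,y=y\,\br{z,E}=0$ for all $z$. A product of eigenvectors
therefore vanishes if either has non-zero weight. If both have weight zero
they lie in $H^1$, and their product vanishes because zero is not a weight
of $H^2$.
\end{proof}

For $n\ge4$ the cup product $H^2(I)\times H^2(I)\to H^4(I)$ is not zero,
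and these groups embed in $H^\bullet(A,L)$. So the cup product cannot be
extended to the cohomology of the pair.

For a unital Poisson algebra, $\wH^0(A)$ is the algebra of Casimir
elements. The least one would ask of a product on $\wH^\bullet(A)$ is that
$1\cdot1=1$. Call the bracket of $A$ {\bf exact} if
$\lambda=\delta_{CE}X$ for some derivation $X$ of the associative product.

\begin{thm}\label{nounit}
Let $A$ be a unital Poisson algebra with $1\notin[A,A]$, whose bracket is
not exact. Then $\wH^\bullet(A)$ has no Gerstenhaber structure in which
$1\cdot1=1$.
\end{thm}

\begin{proof}
Choose a linear form $\tau$ with $\tau(1)=1$ and $\tau([A,A])=0$. As
$\alpha$ is an invariant Hochschild cocycle, $c=\tau\wedge\alpha$ is a
3-cocycle. Explicitly $c(x|a,b)=\tau(x)ab$, so $\br{c,1}=c\circ1=\alpha$.
If $\alpha=\tilde d\phi$, then $\delta_{CE}\phi=0$ and
$\delta_H\phi=\alpha$. But $\delta_{CE}\id=\lambda$ and
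$\delta_H\id=\alpha$, so $X=\id-\phi$ would make the bracket exact. Thus
$\br{c,1}\ne0$ in cohomology.

On the other hand, if $e$ is an idempotent of degree zero in a
Gerstenhaber algebra, then $z=\br{c,e}$ satisfies $z=2ez$. Multiplying by
$e$ gives $ez=0$, and so $z=0$.
\end{proof}

The condition $1\notin[A,A]$ always holds in finite dimension. Indeed, left
multiplication by $[a,b]$ is the commutator of $[a,\ ]$ with left
multiplication by $b$, and has trace zero. The bracket of $M_n(k)$,
$n\ge2$, is not exact, since derivations preserve commutators. The theorem
also applies to the smooth functions on a closed connected symplectic
manifold of positive dimension. Brackets have integral zero there, and a
derivation $X$ as above would be a vector field along which the symplectic
form is its own Lie derivative, making that form exact. In both examples
$\wH^0=k1$, so there is no Gerstenhaber structure with any unit.

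\section{The operad complex for a Poisson algebra}

Let $\N$ be the quadratic operad of Poisson algebras, with no
commutativity assumed. For operads we follow \cite{GK,LV}. The Koszul dual
$\N^!$ has two operations, $u*v$ dual to the product and a commutative
$uv$ dual to the bracket. Its relations are found by requiring that
\[
[u\otimes a,v\otimes b]=(u*v)\otimes ab-(v*u)\otimes ba+uv\otimes[a,b]
\]
satisfy the Jacobi identity on $u\otimes a$, $v\otimes b$, $w\otimes c$,
where $a,b,c$ generate a free $\N$-algebra. The unmixed terms say that both
operations are associative. After expansion by the Leibniz rule, the
coefficients of $[a,b]c$ and $c[a,b]$ give
\[
(uv)*w=u(v*w)+v(u*w),\qquad w*(uv)=u(w*v)+v(w*u).
\]
So an $\N^!$-algebra is a commutative associative algebra with a second
associative product $*$, which is a derivation of the first in each
argument. Below, $S$ and $T$ denote symmetric and tensor algebras.

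\begin{prop}\label{dual}
The free $\N^!$-algebra on a vector space $V$ is naturally the part of
positive degree of
\[
SV\otimes\Bigl(k\oplus T^{\ge2}V\oplus
\bigoplus_{r\ge2}\wedge^rV\otimes SV\otimes\wedge^rV\Bigr).
\]
The summand with index $r$ is spanned by the commutative products of $r$
words in $*$, each of length at least 2.
\end{prop}

\begin{proof}
Let $W=T^{\ge1}V$, with concatenation as $*$, and extend $*$ to
$B=S^{\ge1}W$ as a derivation in each argument. Set
\[
\rho(x,x';y,y')=(x*y)(x'*y')+(x*y')(x'*y).
\]
This is a derivation in each of its arguments. All its values therefore
lie in the ideal $J$, for the commutative product, generated by its values
on $W$. For arguments in $W$ we have
\[
\rho(x,x';y,y')*w=\rho(x,x';y*w,y')+\rho(x,x';y,y'*w),
\]
and similarly on the left. Hence $J$ is also an ideal for $*$. The
associator $\{x,y,z\}=(x*y)*z-x*(y*z)$ is a derivation in $y$, and
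\begin{align*}
\{xx',y,z\}&=x\{x',y,z\}+x'\{x,y,z\}+\rho(x,x';y,z),\\
\{x,y,zz'\}&=z\{x,y,z'\}+z'\{x,y,z\}-\rho(x,y;z,z').
\end{align*}
These formulas show that $*$ is associative on $B/J$, and also that $\rho$
vanishes in every $\N^!$-algebra. So $B/J$ is the free algebra.

Now $SW=SV\otimes S(T^{\ge2}V)$, and the generators of $J$ are quadratic
elements of the second factor. They say that if two words are each cut in
two and the tails exchanged, then the product changes sign. Write a word
as $\langle awb\rangle$, with $a,b\in V$ and a possibly empty interior
$w$. For $r\ge2$ the map
\[
\prod_{i=1}^r\langle a_iw_ib_i\rangle\longmapsto
(a_1\wedge\dots\wedge a_r)\otimes w_1\cdots w_r\otimes
(b_1\wedge\dots\wedge b_r)
\]
from $S^r(T^{\ge2}V)$ to $\wedge^rV\otimes SV\otimes\wedge^rV$ is well
defined and annihilates $J$.

Conversely, modulo $J$ the product is skew in the $b_i$ and in the $a_i$:
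cut before the last letters, or after the first. Following an arbitrary
exchange by an exchange of last letters, we see that two interiors
$(w_1w_2,w_3w_4)$ may be replaced by $(w_1w_4,w_3w_2)$ with no change of
sign. Thus all interior letters can be moved into the first word.
Moreover,
\[
(w_1w_2w_3,\emptyset)\sim(w_1w_2,w_3)\sim(w_1w_3,w_2)
\sim(w_1w_3w_2,\emptyset),
\]
and such rotations of terminal segments generate all permutations. So the
products
$\langle a_1wb_1\rangle\langle a_2b_2\rangle\cdots\langle a_rb_r\rangle$
span the quotient and are symmetric in the letters of $w$. They define an
inverse to our map.
\end{proof}

We index the operad complex by the number of arguments:
\[
C^n_\op(A;M)=\bigl(\N^!(n)\otimes\sgn\otimes\Hom(A^n,M)\bigr)_{\Sigma_n},
\qquad n\ge1.
\]
The sign representation interchanges the symmetric and exterior powers in
Proposition \ref{dual}.

\begin{thm}\label{compare}
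There is a natural exact sequence of complexes
\[
0\to Y\to C_\op(A;M)\to\wC^{\ge1}(A;M)\to0,
\]
where
\[
Y^n=\bigoplus_{\substack{q+m+2r=n\\ r\ge2}}
\Hom(\wedge^qA\otimes S^rA\otimes\wedge^mA\otimes S^rA,M).
\]
For $M=A$ the projection preserves brackets.
\end{thm}

\begin{proof}
Proposition \ref{dual} gives the sequence of graded spaces. For $M=A$ both
coboundaries are given by the bracket with $\sigma$, and the case of
general $M$ follows by passing to $A\oplus M$. So it is enough to show
that the projection preserves $\circ$. This is a universal multilinear
identity for cochains on a vector space $A$, which we may take to be
finite-dimensional.

Let $V$ be $A^*$ placed in odd degree. An operad cochain is then a linear
map $V\to\N^!(V)$, and $F\circ G$ is obtained by applying to the values of
$F$ the derivation which extends $G$. All signs are those of the Koszul
rule. The summands with $r\ge2$ make up the square of the ideal generated
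by all $x*y$. They are stable under $*$ and under all derivations, and the
quotient by them is
\[
S^{\ge1}V\oplus(SV\otimes T^{\ge2}V).
\]
Map this to $SV\otimes T^{\ge1}V$ by the operator $\nabla$ which is the
de Rham differential on the first summand and the identity on the second.
In the quotient, $x*y$ is the product of $\nabla x$ and $\nabla y$ in the
$SV$-algebra $SV\otimes TV$. Let $f$ and $g$ be the components of $G$ in
the two summands. The derivation $G$ then acts by
\begin{align*}
u&\longmapsto f(u)+g(\nabla u),\\
u\,v_1\cdots v_p&\longmapsto f(u)\,v_1\cdots v_p
+\sum_i\pm u\,v_1\cdots(\nabla f+g)(v_i)\cdots v_p,
\end{align*}
where $u\in SV$, $p\ge2$, and $g$ is extended $SV$-linearly. On cochains
the de Rham differential is $D$. For $F=f'+g'$ the two lines therefore give
$f'\circ f+Df'\circ g$ and $g'\circ(f+Df+g)$. Their sum is the product
$F\circ G$ of Proposition \ref{embed}.
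\end{proof}

Since $Y$ begins in degree 4, we have $H^2_\op=\wH^2$ and
$H^3_\op\subset\wH^3$. In degree 1 the only difference is that $\wH^1$ is
taken modulo inner derivations.

\section{Obstructions to deforming a Poisson algebra}

Suppose that $\sigma_t=\sigma+t\sigma_1+\dots+t^{n-1}\sigma_{n-1}$ is a
Poisson structure modulo $t^n$, so that
$\sigma_t\circ\sigma_t=t^nc+\cdots$. It extends one step further precisely
when the 3-cocycle $c$ is a coboundary. The class of $c$ is the
{\bf obstruction}. Besides the cocycle condition, $c$ satisfies an identity
which comes from expanding $[ab,ab]=0$. This is a relative of Dirac's
expansion of $[ab,a'b']$ in two ways, cf.\ \cite{FL}. For any
$c\in\wC^3(A;M)$ define
\[
\Theta c\,(a,b)=c(ab|a,b)-c(a|a,b)\,b-a\,c(b|a,b)+c(\,|a,[a,b],b).
\]
The first three terms involve the component of $c$ in $C^{2,1}$, and the
last involves that in $C^{3,0}$. Being quadratic in each of $a$ and $b$,
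$\Theta c$ is an element of $\Hom(S^2A\otimes S^2A,M)$.

\begin{thm}\label{obstr}
The map $\Theta$ vanishes on coboundaries and on all obstructions, and
\[
H^3_\op(A;M)=\ker\bigl(\Theta:\wH^3(A;M)\to\Hom(S^2A\otimes S^2A,M)\bigr).
\]
For $M=A$ this is a proper subspace of $\wH^3(A)$ whenever $A$ is unital
and $1\notin[A,A]$. For $A=M_n(k)$, $n\ge2$, it is zero, while
$\dim\wH^3(A)=3$.
\end{thm}

\begin{proof}
Let $\sigma$ consist of any bilinear product and any skew bracket. The
relevant components of $c=\sigma\circ\sigma$ are
\[
c(x|a,b)=[x,a]b+a[x,b]-[x,ab],\qquad c(\,|a,x,b)=(ax)b-a(xb).
\]
In particular,
\begin{gather*}
c(ab|a,b)=[ab,a]b+a[ab,b],\\
c(a|a,b)=a[a,b]+[ab,a],\qquad c(b|a,b)=[ab,b]-[a,b]b,
\end{gather*}
and so $\Theta(\sigma\circ\sigma)=0$, where $\Theta$ is formed with the
operations $\sigma$. Applied to $\sigma_t$, the coefficient of $t^n$ in
this identity shows that $\Theta$ kills obstructions. Applied to the
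operations $\sigma+F$ on $A\oplus M$, with $F\in\wC^2(A;M)$, it shows that
$\Theta$ kills coboundaries, since $(\sigma+F)\circ(\sigma+F)=-\tilde dF$.

To find $H^3_\op$, recall the meaning of the operad coboundary in degree 3
\cite{LV}. A 3-cochain $c$ assigns a value to each defining relation of
$\N$, that is, to each component of $\sigma\circ\sigma$. Call a syzygy any
multilinear expression in four variables, linear in $c$ and in the
operations, which vanishes identically for $c=\sigma\circ\sigma$. For a
binary quadratic operad the syzygies form the arity four component of the
Koszul dual cooperad, and $c$ is a cocycle exactly when it satisfies all of
them. By Proposition \ref{dual} they form a space of dimension
\[
\dim\N^!(4)=24+24+12+1+6=67.
\]
Because $\br{\sigma\circ\sigma,\sigma}=0$ identically, the components of
$\tilde dc$ are syzygies. Permuting the variables, we get 24, 24, 12 and 1
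of them from $C^{4,0}$, $C^{3,1}$, $C^{2,2}$ and $C^{0,4}$. Polarizing
$\Theta$ gives six more. Each of these 67 contains a term found in none of
the others. The terms are, respectively, of the forms
\begin{gather*}
a_1c(\,|a_2,a_3,a_4),\qquad[x,c(\,|a_1,a_2,a_3)],\qquad[x,c(y|a,b)],\\
[x_1,c(x_2,x_3,x_4|\,)],\qquad c(a'b'|a,b).
\end{gather*}
So the 67 syzygies are a basis, and $c$ is an operad cocycle if and only
if $\tilde dc=0$ and $\Theta c=0$. The coboundaries of degree 3 in the two
complexes agree by Theorem \ref{compare}. This proves the formula.

If $1\notin[A,A]$, the cocycle $\tau\wedge\alpha$ from the proof of Theorem
\ref{nounit} has $\Theta(\tau\wedge\alpha)(1,1)=-1$, so the kernel is
proper.

Finally let $A=M_n(k)$. By Theorem \ref{poisson} and \eqref{basis}, a basis
of $\wH^3(A)$ is given by $\tau\wedge\alpha$, $\tau\wedge\beta$ and
$\Phi(\omega\otimes1)$, where $\omega(x,y,z)=\tau([x,y]z)$. We may take
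$\eta_\omega(x|a)=\tau(xa)-\tau(x)\tau(a)$. A combination $c$ of the three
cocycles has no component in $C^{3,0}$, and
$c(x|\cdot,\cdot)=\delta_H\phi_x$ with
\[
\phi_x(a)=u\,\tau(x)a+v\,\tau(x)\tau(a)1+w\,\tau(xa)1.
\]
Here the scalars $u,v,w$ are coordinates on $\wH^3(A)$. For an idempotent
$e$ we find $c(e|e,e)=(2e-1)\phi_e(e)$, and therefore
\[
\Theta c\,(e,e)=-(2e-1)^2\phi_e(e)
=-\tau(e)\bigl(ue+(v\tau(e)+w)1\bigr).
\]
If $\Theta c=0$, an idempotent of rank one gives $u=0$ and $v/n+w=0$, and
then $e=1$ gives $v+w=0$. Hence $u=v=w=0$.
\end{proof}

\section{Afterword: The operad is not Koszul}

The operad of commutative Poisson algebras is Koszul \cite{LV}, and so is
that of Leibniz pairs \cite{HL}. One might expect the same of $\N$. The
positivity test of Ginzburg and Kapranov (see \cite{GK,DMR}) shows
otherwise.

\begin{thm}
The operad of non-commutative Poisson algebras is not Koszul.
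\end{thm}

\begin{proof}
Grade $\N$ by the number of associative products, and $\N^!$ by the number
of operations $*$. Let $f(t)$ and $g(t)$ be their exponential generating
series, with a variable $s$ recording this grading. If $\N$ were Koszul,
the Euler characteristic of its Koszul complex would give $g(-f(t))=-t$.
By Proposition \ref{dual},
\[
1+g(t)\equiv e^t\bigl(1+st^2+s^2(t^3+t^4/4)\bigr)\pmod{s^3}.
\]
Put $\ell=-\log(1-t)$. Taking logarithms in $1+g(-f)=1-t$, we get
$\ell\equiv f-sf^2+s^2(f^3+f^4/4)$, and hence
\[
f\equiv\ell+s\ell^2+s^2(\ell^3-\ell^4/4)\pmod{s^3}.
\]
The series $\ell^3-\ell^4/4$ converges for $0\le t<1$ and takes negative
values for $t$ near 1. It therefore has a negative coefficient, which is
impossible for a generating series of dimensions.
\end{proof}

In particular, Koszul duality does not identify $H^\bullet_\op$ with the
Andr\'e--Quillen cohomology of a non-commutative Poisson algebra. Theorem
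\ref{obstr} accounts for all the syzygies in four variables. We do not
claim that those in more variables follow from them, and have not
determined how much further they reduce the space of obstructions.

\end{document}
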